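\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\DB{\mathrm{DB}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\L{\mathcal{L}}
\def\u{\mathbf{u}}

\begin{document}

\title{De Bruijn tori and array codes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c$ be a prime power. We prove that, in every dimension $d$, the trivial necessary conditions for the existence of a $c$-ary de Bruijn torus, or more generally of a $c$-ary de Bruijn array code, are sufficient. The case $c=d=2$ solves a problem of Etzion. The main tool is a reduction theorem, obtained by folding an array whose entries lie on consecutive diagonals, which enlarges the periods of a code without changing its list of windows. As a further application we show that, over any alphabet and in any dimension, a torus with equal periods and window sides at least $2$ exists whenever the counting condition holds.
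\end{abstract}

\maketitle

\section{Introduction}

De Bruijn tori, or perfect maps, are the multidimensional analogues of de Bruijn sequences.

\begin{defi}
Let $R=(R_1,\ldots,R_d)$ and $n=(n_1,\ldots,n_d)$ be lists of positive integers and let $c\geq 2$. A \emph{de Bruijn array code} $\DB_c(R;n)$ is a set of toroidal arrays of size $R_1\times\cdots\times R_d$ such that
\begin{itemize}
\item[(a)] the entries belong to an alphabet of $c$ symbols;
\item[(b)] every pattern of size $n_1\times\cdots\times n_d$ occurs at exactly one position of exactly one array.
\end{itemize}
A code consisting of a single array is a \emph{de Bruijn torus}.
\end{defi}

Set $N=n_1\cdots n_d$. Counting the patterns, and looking at a constant one, we get the necessary conditions
\begin{equation}\label{nec}
R_1\cdots R_d \textrm{ divides } c^N,\qquad R_k>n_k \textrm{ whenever } n_k\geq 2.
\end{equation}
The code is a torus exactly when $R_1\cdots R_d=c^N$.

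For $d=1$ these codes are called perfect factors. Conditions \eqref{nec} were shown to be sufficient by Etzion \cite{E88} for $c=2$ and by Paterson \cite{P95} for all prime powers. Paterson \cite{P94,P96a} obtained the same conclusion for two-dimensional tori over alphabets of prime power size. For two-dimensional codes with more than one array, Hurlbert, Mitchell and Paterson \cite{HMP} settled the $2\times2$ windows over these alphabets. More recently, Etzion \cite{E24} constructed several binary families and posed the sufficiency of \eqref{nec} as a goal. For $d\geq 3$, as far as we know, only special families have been constructed, even when $c=2$; see \cite{Co,HI93,HI95,I}. The following statement collects the questions raised in \cite{HI95} for tori, in \cite{Mi} for $d=1$ and in \cite{E24} for $c=d=2$.

\begin{conj}\label{conj}
If \eqref{nec} holds, then there exists a $\DB_c(R;n)$.
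\end{conj}

Our main result proves this conjecture for prime powers, with no restriction on the dimension, the window or the number of arrays.

\begin{thm}\label{main}
Let $c$ be a prime power and $d\geq1$. A $\DB_c(R;n)$ exists if and only if \eqref{nec} holds.
\end{thm}

It is a special case of the next statement, which for two-dimensional tori is due to Paterson \cite{P96b}.

\begin{thm}\label{general}
Let $c\geq2$ and assume \eqref{nec}. Suppose that there is a prime $p$ such that, whenever $n_k\geq2$, the largest power of $p$ dividing $R_k$ exceeds $n_k$. Then there exists a $\DB_c(R;n)$.
\end{thm}

In particular, we answer in every dimension the question on square tori of Chung, Diaconis and Graham \cite{CDG}, studied in \cite{HI93}.

\begin{cor}\label{cube}
Let $c\geq 2$ and $n_1,\ldots,n_d\geq2$. A $c$-ary de Bruijn torus with window $n$ and all periods equal to $r$ exists if and only if $r^d=c^N$.
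\end{cor}

We make no claim on Conjecture \ref{conj} when no prime satisfies the hypothesis of Theorem \ref{general}.

Our main tool resembles a construction from the theory of Heffter arrays. Morini and Pellegrini \cite{MP} take a square array whose filled cells lie on few consecutive diagonals and fold it onto a rectangle by reducing the indices. No two filled cells collide, so the sums along the lines remain under control. In Section \ref{sec:red} we fold the rows of such a diagonal array, and read its column sums as a periodic sequence. This gives a reduction theorem (Theorem \ref{red}): a code with small periods which is invariant under a suitable vector space can be rearranged into codes with larger periods. Codes with small periods and a large invariance space are built in Section \ref{sec:dir}. Section \ref{sec:two} deals with $d=2$, and Section \ref{sec:high} with $d\geq3$.

\section{Notation}

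We write $[a,b]$ for the set of integers $a,a+1,\ldots,b$, and $\u_k$ for the $k$-th unit vector. An \emph{array} is a function on $\Z^d$. It is \emph{$R$-periodic} if it is invariant under the translations by $R_k\u_k$. The \emph{window} of $F$ at $i\in\Z^d$ is the pattern $s\mapsto F(i+s)$, with $s\in\prod_k[0,n_k-1]$. For a set $\C$ of $R$-periodic arrays, $\L_R(\C)$ is the \emph{list} of the windows of its members at the positions of $\prod_k[0,R_k-1]$. So $\C$ is a $\DB_c(R;n)$ when every pattern appears once in $\L_R(\C)$. We say that $\C$ is \emph{invariant} under a space $W$ of arrays if $\C+W=\C$.

Let $q$ be a prime. An \emph{$(L,n)$-space} is a vector space of $L$-periodic sequences over $\F_q$ whose restriction to any $n$ consecutive positions is a bijection onto $\F_q^n$. For $t\in\Z$, let $\varphi_t$ be its element such that
$$\varphi_t(t)=1,\qquad \varphi_t(t+1)=\cdots=\varphi_t(t+n-1)=0.$$
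Then $\varphi_{t+L}=\varphi_t$, and $\varphi_0,\ldots,\varphi_{n-1}$ is a basis, by triangularity.

Given an $(L_k,n_k)$-space $P_k$ for each $k$, we view $P=P_1\otimes\cdots\otimes P_d$ as an $N$-dimensional space of $L$-periodic arrays. An element of $P$ is determined by its window at any given position. We call it \emph{$k$-elementary} if it has the form $\varphi_t\otimes u$, where $\varphi_t\in P_k$, $t\in[0,n_k-1]$ and $u\in\bigotimes_{j\neq k}P_j$. For a subspace $W\leq P$, let $V_k(W)$ be the span of the $k$-elementary elements of $W$, and set $\delta_k(W)=\dim W-\dim V_k(W)$.

The letter $p$ always denotes a prime, and $\lambda(n)$ is the least integer such that $p^{\lambda(n)}>n$. For $n\geq2$ we have $\lambda(n)\leq n/2+1$, and $\lambda(n)\leq n-1$ unless $(p,n)=(2,2)$. Let $\Delta z(j)=z(j+1)-z(j)$, and let $\Delta_k$ be this operator in direction $k$. Over $\F_p$, the space $P^n=\ker\Delta^n$ has basis $\binom j0,\ldots,\binom j{n-1}$. If $L$ is a power of $p$, then $\Delta^Lz(j)=z(j+L)-z(j)$; hence $P^n$ is an $(L,n)$-space when $L\geq n$. Except in Corollary \ref{ext}, our applications use $q=p$ and $P_k=P^{n_k}$.

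We rely on two known results.

\begin{thm}[\cite{E88,P94,P95,P96a}]\label{known}
Let $c$ be a prime power and assume \eqref{nec}. A $\DB_c(R;n)$ exists if $d=1$, and also if $d=2$ and $R_1R_2=c^N$.
\end{thm}

\begin{thm}[Rado \cite{Ra}]\label{rado}
Let $S_1,\ldots,S_r$ be finite subsets of a vector space. There are linearly independent vectors $s_i\in S_i$ if and only if, for every $m$, the union of any $m$ of these sets spans a space of dimension at least $m$.
\end{thm}

\section{The reduction theorem}\label{sec:red}

Fix an $(L,n)$-space and a sequence $(a_\rho)_{\rho\in\Z}$ in a vector space over $\F_q$. Let $A$ be the partially filled array whose cell $(\rho,j)$ is filled when $0\leq\rho-j\leq L-n$, with entry $\varphi_\rho(j)a_\rho$. So $A$ occupies $L-n+1$ consecutive diagonals. Denote by $C(j)$ the sum of its $j$-th column.

\begin{lem}\label{fold}
For every $i$, the sequence $C$ agrees on $[i,i+n-1]$ with the $L$-periodic sequence
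$$\xi_i=\sum_{\rho=i}^{i+L-1}\varphi_\rho\otimes a_\rho.$$
\end{lem}

\begin{proof}
The filled cells of the columns $i,\ldots,i+n-1$ lie in the rows $i,\ldots,i+L-1$. Thus, reducing the row indices modulo $L$ folds these columns onto an $L\times n$ rectangle, without collisions and without changing their sums. If a cell $(\rho,j)$ of this rectangle is empty, then $j-\rho$ is congruent modulo $L$ to an element of $[1,n-1]$, whence $\varphi_\rho(j)=0$.
\end{proof}

\begin{thm}\label{red}
Let $W=W_0\oplus X_1\oplus\cdots\oplus X_d\leq P$, where $X_k$ has a basis of $r_k$ elements that are $k$-elementary. Set $R_k=L_kq^{r_k}$. There is an $R$-periodic array $C$ over $\F_q$ such that
$$\L_R(F+C+W_0)=\L_L(F+W)$$
for every $L$-periodic array $F$ with entries in an abelian group containing $\F_q$. Moreover, if $q^{r_k}>2$, then $\sum_{\kappa=0}^{q^{r_k}-1}C(i+\kappa L_k\u_k)=0$ for all $i$.
\end{thm}

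\begin{proof}
Fix $k$ and write $X_k=\bigoplus_{t=0}^{L_k-1}\varphi_t\otimes D_t$, where $D_t\leq\bigotimes_{j\neq k}P_j$ and $D_t=0$ for $t\geq n_k$. Represent the residues $\kappa$ modulo $q^{r_k}$ in the mixed radix $|D_0|,|D_1|,\ldots$, starting from the least significant digit, and use the elements of $D_t$ as digits in position $t$. Let $a_{t+\kappa L_k}$ be the $t$-th digit of $\kappa$. The column sums of the corresponding diagonal array form a $d$-dimensional array $C_k$, of period $R_k$ in direction $k$ and $L_j$ in each direction $j\neq k$. By Lemma \ref{fold}, its window at $i$ is that of an element $\xi^{k}_{i_k}\in X_k$.

Write $i_k=t_0+\kappa L_k$ with $t_0\in[0,L_k-1]$. The components of $\xi^k_{i_k}$ are the digits of $\kappa+1$ in the positions $t<t_0$ and those of $\kappa$ in the other positions. The first group of digits determines the corresponding digits of $\kappa$. Hence, for fixed $t_0$, the map $\kappa\mapsto\xi^k_{i_k}$ is a bijection from $\Z_{q^{r_k}}$ to $X_k$.

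Let $C=\sum_kC_k$. For $\omega_0\in W_0$, the window of $F+C+\omega_0$ at $i$ is that of $F+\omega_0+\sum_k\xi^k_{i_k}$. When $\omega_0$ runs over $W_0$ and $i$ runs over the classes modulo $R$ in a fixed class modulo $L$, the element $\omega_0+\sum_k\xi^k_{i_k}$ runs once over $W$. This proves the first claim.

In the last sum of the statement, each $C_j$ with $j\neq k$ contributes a multiple of $q$. The array $C_k$ contributes $\sum_{\xi\in X_k}\xi(i)$, which is zero when $|X_k|>2$.
\end{proof}

We apply this to each coset of $W$ in a code, choosing the bases of the $X_k$ by Theorem \ref{rado}.

\begin{cor}\label{grow}
Suppose that a $\DB_c(L;n)$ is invariant under $W\leq P$, and that $r_1,\ldots,r_d\geq0$ satisfy
$$\sum_{k\in J}r_k\leq\dim\sum_{k\in J}V_k(W)\quad\textrm{for all } J\subseteq[1,d].$$
Then there exists a $\DB_c(R;n)$ with $R_k=L_kq^{r_k}$.
\end{cor}

\begin{ex}
Take $q=3$, $L=(3,3)$ and $n=(2,2)$. The arrays $i\binom j2+\binom i2+\omega(j)$, with $\omega\in P^2$, form a $\DB_3(L;n)$. Let $X_1=0$, let $X_2$ be spanned by $1\otimes\varphi_0$, where $\varphi_0=(1,0,2)$, and let $W_0$ consist of the constants. The column sums are $(0,0,2,1,0,1,2,0,0)$, and we obtain
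$$\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
0&0&2&1&0&1&2&0&0\\\hline
0&0&0&1&0&2&2&0&1\\\hline
1&1&2&2&1&1&0&1&0\\\hline
\end{array}\;.$$
Adding $0$, $1$ or $2$ to all the entries gives the three arrays of a $\DB_3((3,9);(2,2))$.
\end{ex}

Our first application enlarges the alphabet, as the perfect multi-factors of \cite{Mi,P96b,I} do.

\begin{cor}\label{ext}
If a $\DB_c(L;n)$ exists, $q$ is a prime and $r_1+\cdots+r_d\leq N$ with $r_k\geq 0$, then there exists a $\DB_{cq}(R;n)$ with $R_k=L_kq^{r_k}$.
\end{cor}

\begin{proof}
We first recall the standard Euclidean argument showing that an $(L,n)$-space exists for all integers $L\geq n\geq0$. Such a space amounts to a cyclic list of $L$ vectors of $\F_q^n$ in which any $n$ consecutive ones form a basis. The cases $n=0$ and $n=L$ are clear, and we use induction on $L+n$. If $L\geq2n$, take a list for $(L-n,n)$ and repeat a block of $n$ consecutive vectors. If $n<L<2n$, take the dual code of an $(L,L-n)$-space.

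Now choose an $(L_k,n_k)$-space for each $k$. The pairs $(F,\omega)$, with $F$ in the given code and $\omega\in P$, form a code over $\Z_c\times\F_q$ which is invariant under $P$. Since $V_k(P)=P$ for all $k$, Corollary \ref{grow} applies.
\end{proof}

The second application extends to codes the stacking of shifted layers used in \cite{Co,E88,HI93}. It needs the following observation of Lempel \cite{Le}.

\begin{lem}\label{lempel}
Let $n\geq2$ and $(p,n)\neq(2,2)$. There is a sequence $z$ such that $z+\F_p$ is a $\DB_p(p^{n-1};n)$.
\end{lem}

\begin{proof}
The sum of a period of a de Bruijn sequence $y$ of span $n-1$ is $p^{n-2}\binom p2\equiv0\pmod p$. So a solution of $\Delta z=y$ has period $p^{n-1}$. A window of $z+\gamma$ determines a window of $y$, hence the position, hence $\gamma$.
\end{proof}

\begin{prop}\label{stack}
Let $c=p$, $d\geq2$ and $n_k\geq2$ for all $k$, and assume \eqref{nec}. Let $T$ be a $\DB_p((R_1,\ldots,R_{d-1});(n_1,\ldots,n_{d-1}))$. Suppose that either $|T|>1$, or $(p,n_d)\neq(2,2)$ and $R_d\geq p^{n_d-1}$. Then there exists a $\DB_p(R;n)$.
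\end{prop}

\begin{proof}
Write $m=n_d$. Let $G$ be an abelian $p$-group, nontrivial if $|T|=1$. It acts on $(T\times G)^m$ by adding the same element to all the second coordinates. Let $r>m$ be a divisor of $|T|^m|G|^{m-1}$, with $r\geq p^{m-1}$ if $|T|=1$. We claim that there is a set of $r$-periodic sequences over $T\times G$ whose list of windows contains exactly one member of each $G$-orbit.

We use induction on $|G|$. If $G=0$, apply Theorem \ref{known}. If $|T|=1$ and $|G|=p$, apply Lemma \ref{lempel}. Otherwise, take $H\leq G$ of order $p$ and a solution for $G/H$ with period $r'=\min(r,|T|^m|G/H|^{m-1})$. Lift its members to $r'$-periodic sequences over $T\times G$. Identify $H$ with $\F_p$, and let $W$ be a hyperplane of $P^m$, spanned by some of the $\varphi_t$, which does not contain $1$. Adding all the elements of $W$ to the lifted sequences gives a solution for $G$ with period $r'$, because $P^m=W\oplus\F_p$. As $r/r'\leq p^{m-1}$, Theorem \ref{red} (with any group structure on $T$) turns it into a solution with period $r$.

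Now take $G=\Z_{R_1}\times\cdots\times\Z_{R_{d-1}}$ and $r=R_d$, which is allowed by \eqref{nec}. With each sequence $(E_j,g_j)_j$ of the solution associate the array $(i,j)\mapsto E_j(i+g_j)$. Since $T$ is a code, a pattern corresponds to a unique element of $(T\times G)^m$. The orbit of this element determines the sequence and $j$, and then the element itself determines $i$.
\end{proof}

\section{Direct constructions with small periods}\label{sec:dir}

In this section $c=p$ and all $n_k\geq2$. Let $\theta=\prod_k\Delta_k^{n_k-1}$. The value $\theta F(i)$ depends only on the window of $F$ at $i$, and $\theta$ maps $P$ onto the constants. Its kernel in $P$ is a hyperplane $K$.

\begin{defi}
A \emph{coset code} is a $\DB_p(L;n)$ of the form $F+W$, where $W\leq K$. It is \emph{robust} if $F+g+W$ is a $\DB_p(L;n)$ for every $g\in P$.
\end{defi}

Write $L_k=p^{\mu_k}$. A coset code has $\dim W=N-\sum_k\mu_k$. Conversely, let $F$ and $P$ be $L$-periodic and let $W\leq P$ have this dimension. Then $F+W$ is a code as soon as the window of $F+\omega$ at $i$, with $\omega\in W$ unknown, determines $i$ modulo $L$.

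The next sequences are those of the linear perfect factors of \cite{E88,P95}. We need them in a robust form.

\begin{lem}\label{linear}
For every $n\geq2$ there is a one-dimensional robust coset code $z+U$ with window $n$ and period $p^{\lambda(n)}$.
\end{lem}

\begin{proof}
Let $z(j)=\binom jn$, and let $U$ be spanned by the $\binom js$ with $s\in[0,n-1]$ such that $n-s\notin\{1,p,p^2,\ldots\}$. Then $U\leq K$ and $\dim U=n-\lambda(n)$. Fix $g\in P^n$ and let $y=\binom jn+\sum_{s<n}y_s\binom js$ belong to $z+g+U$. For $h\in[1,n]$, the window of $y$ at $j$ determines
$$\Delta^{n-h}y(j)=y_{n-h}+\sum_{r=1}^{h-1}y_{n-h+r}\binom jr+\binom jh.$$
Suppose we know $y_s$ for $s>n-h$, and the base $p$ digits of $j$ in the positions $a$ with $p^a<h$. By Lucas' theorem, the middle sum is known. If $h$ is not a power of $p$, then $\binom jh$ is known too, and we find $y_{n-h}$. If $h=p^a$, then $y_{n-h}$ is a coefficient of $g$, and we find $\binom jh$, which is the digit of $j$ in position $a$. Taking $h=1,\ldots,n$, we recover $j$ modulo $p^{\lambda(n)}$.
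\end{proof}

We now adjoin one direction at a time. Primed symbols refer to the first $d-1$ directions.

\begin{lem}\label{product}
Let $E+W'$ be a robust coset code of dimension $d-1\geq1$. Let $z+U$ be a one-dimensional coset code with window $n_d$, period $p^{\mu}$ and $U\neq0$. Then there is a coset code $F+W$ with window $(n',n_d)$ and periods $(L',p^\mu)$, robust if $z+U$ is robust, such that for all distinct $k,j<d$:
\begin{itemize}
\item[(1)] $W'\otimes P_d\leq W$ and $\delta_d(W)\leq n_d-\mu-1$;
\item[(2)] $\delta_k(W)\leq\delta_k(W')+(n_k-1)\mu$;
\item[(3)] $V_k(W)+V_d(W)=W$;
\item[(4)] if $V_k(W')+V_j(W')=W'$, then $V_k(W)+V_j(W)=W$.
\end{itemize}
\end{lem}

\begin{proof}
Take $f\in P'$ with $\theta'f=1$ and $0\neq u\in U$. Let $H$ be a hyperplane of $P_d$, spanned by some of $\varphi_0,\ldots,\varphi_{n_d-1}$, with $u\notin H$. Set $U_1=U\cap H$, of dimension $n_d-\mu-1$, and
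$$F=f\otimes z+E\otimes u,\qquad W=(W'\otimes u)\oplus(K'\otimes H+P'\otimes U_1).$$
Then $W\leq K$ and $\dim W=\dim W'+N'(n_d-1)-\mu$, as required.

Fix $g\in P$, with $g=0$ if $z+U$ is not robust, and consider the window of $F+g+\omega$ at $(i,j)$, where $\omega\in W$. Applying $\theta'$, we get the window at $j$ of a member of $z+\theta'g+U$. This determines $j$ modulo $p^\mu$.

Let $\chi$ be the linear form on $P_d$ with $\chi(u)=1$ and $\chi(H)=0$. Each line of the window in direction $d$ is the restriction to $[j,j+n_d-1]$ of a unique element of $P_d$. Applying $\chi$ to these elements, we get the window at $i$ of a member of $E+g'+W'$, where $g'\in P'$ depends only on $g$ and on $j$ modulo $p^\mu$. Since $E+W'$ is robust, this determines $i$ modulo $L'$. So $F+g+W$ is a code.

As $W'\leq K'$, the space $W$ contains $W'\otimes P_d$. Thus $V_d(W)$ contains $W'\otimes u+K'\otimes H$, which has codimension $\dim U_1$ in $W$. This gives (1). For $k<d$ we have
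$$V_k(W)\geq V_k(W')\otimes u+V_k(K')\otimes H+P'\otimes U_1,$$
which gives (3). Finally, consider the basis of $P'$ formed by the products of binomial coefficients. The space $V_k(K')$ contains those products whose degree is not maximal in some direction other than $k$. Hence $V_k(K')$ has codimension at most $n_k-1$ in $K'$, and $V_k(K')+V_j(K')=K'$. Since $\dim H/U_1=\mu$, items (2) and (4) follow.
\end{proof}

When $(p,n)=(2,2)$, Lemma \ref{linear} gives $U=0$, so such directions cannot be adjoined one by one. We treat them all together. For $h=2$, the construction below yields the well-known $4\times4$ torus (see \cite{Cl}).

\begin{lem}\label{block}
Let $p=2$, $h\geq1$ and $\mu_1,\ldots,\mu_h\geq2$ with $\sum_k\mu_k\leq2^h$. There is a robust coset code with window $(2,\ldots,2)$ and periods $(2^{\mu_1},\ldots,2^{\mu_h})$.
\end{lem}

\begin{proof}
By Lemma \ref{linear} we may assume $h\geq2$. Here $P$ is the space of functions on $\F_2^h$, and a function is $k$-elementary when it is supported on one of the hyperplanes $\varepsilon_k=0$, $\varepsilon_k=1$. Let $\Gamma=\F_2^h/\langle(1,\ldots,1)\rangle$, and write $\bar\varepsilon$ for the class of $\varepsilon$. Define
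$$\sigma(g)=\sum_\varepsilon g(\varepsilon)\in\F_2,\qquad \nu(g)=\sum_\varepsilon g(\varepsilon)\bar\varepsilon\in\Gamma,\qquad I=\ker(\sigma,\nu).$$
Then $I\leq K$ and $\dim I=2^h-h$. Set $V_k=V_k(I)$, and denote by $\tau^{(k)}$ the part of $\tau\in P$ supported on $\varepsilon_k=0$. Each of the above hyperplanes maps bijectively onto $\Gamma$, so $(\sigma,\nu)$ maps the functions supported on it onto $\F_2\times\Gamma$. Hence $\dim V_k=2^h-2h$ and, for any $(\alpha_k,v_k)\in\F_2\times\Gamma$, the set
$$S_k=\{\tau\in I:\ \sigma(\tau^{(k)})=\alpha_k,\ \nu(\tau^{(k)})=v_k\}$$
is a coset of $V_k$.

Write $\alpha(\varepsilon)=\sum_k\varepsilon_k\alpha_k$ and $v(\varepsilon)=\sum_k\varepsilon_kv_k$. If $h=2$, choose $\alpha_1=\alpha_2=1$, $v_1\neq0$ and $v_2=0$. If $h\geq3$, choose $\alpha(\varepsilon)=\varepsilon_h$, $v_h=0$ and $v_k=M\bar\u_k$ for $k<h$. Here $M$ is the companion matrix of $x^{h-1}+x+1$ in the basis $\bar\u_1,\ldots,\bar\u_{h-1}$, so that $v_1=\bar\u_2$ and both $M$ and $M+1$ are invertible. In either case $S_k\neq V_k$ for all $k$, and
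\begin{equation}\label{inj}
\varepsilon\mapsto v(\varepsilon)\ \textrm{ and }\ \varepsilon\mapsto v(\varepsilon)+\bar\varepsilon\ \textrm{ are injective on }\ker\alpha.
\end{equation}

We claim that we can choose, for every $k$, an element $\tau_k\in S_k$ and $\mu_k-2$ elements of $I$ that are $k$-elementary, so that all the chosen elements are linearly independent. If $h=2$, then $\mu_1=\mu_2=2$, and $\tau_1=\varepsilon_1+\varepsilon_2$, $\tau_2=\tau_1+1$ work. For $h\geq3$ we check Rado's condition.

With respect to the standard bilinear form, $V_k^\perp$ is spanned by the affine functions and the products $\varepsilon_k\varepsilon_j$ with $j\neq k$. Consider a subfamily of our sets involving exactly $s$ directions. It has at most $2^h-2h+s$ members, and its span contains the corresponding $s$ spaces $V_k$.
\begin{itemize}
\item If $s=1$, the condition follows from $\dim V_k=2^h-2h$ and $S_k\neq V_k$.
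\item If $s\geq3$, the span contains the orthogonal complement of the affine functions, of dimension $2^h-h-1$. A subfamily with $2^h-h$ members includes $S_h$, whose elements are not orthogonal to $\varepsilon_h$.
\item If $s=2$, the two spaces $V_k$ span a space of dimension $2^h-h-2$. This suffices unless $h=3$ and the subfamily has four members. In that case it includes $S_3$, or else it involves the directions $1,2$ and includes $S_1$. The elements of $S_3$ are not orthogonal to $\varepsilon_3$, and those of $S_1$ are not orthogonal to $\varepsilon_1\varepsilon_2$, since $\alpha_1=0$ and $v_1=\bar\u_2$. So the span has dimension at least $4$.
\end{itemize}
The claim is proved.

Let $W$ be a complement of $\langle\tau_1,\ldots,\tau_h\rangle$ in $I$ containing the chosen elementary functions, and set $F(i)=\sum_k\lfloor i_k/2\rfloor\tau_k(i)$. Write $i_k\equiv\varepsilon_k+2\eta_k\pmod4$ with $\varepsilon_k,\eta_k\in\{0,1\}$. For $g\in P$ and $\omega\in W$, the window of $F+g+\omega$ at $i$ is that of
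$$g+\omega+\sum_k\bigl(\eta_k\tau_k+\varepsilon_k\tau_k^{(k)}\bigr).$$
Viewed as a function on $\{0,1\}^h$, this window has $\sigma$-value $\gamma=\sigma(g)+\alpha(\varepsilon)$ and $\nu$-value $\nu(g)+v(\varepsilon)+\gamma\bar\varepsilon$. By \eqref{inj}, these values determine $\varepsilon$. Then the window determines $\omega+\sum_k\eta_k\tau_k$, and hence $\eta$. So $F+W$ is a robust coset code with periods $(4,\ldots,4)$.

Now apply Theorem \ref{red} with $r_k=\mu_k-2$. The resulting code is robust, because the same array $C$ works for all the arrays $F+g$.
\end{proof}

\section{Two-dimensional codes}\label{sec:two}

In this section $c=p$, and $[x,y;a,b]$ stands for a $\DB_p((p^x,p^y);(a,b))$. The next lemma is the integration technique of \cite{FFMS,P94,I}, in which we keep track of the invariance spaces.

\begin{lem}\label{int}
Let $\D$ be an $[x,y;a,m]$ with $a,m\geq 2$, and let $1\leq t\leq p^y$. Suppose that $\Delta_2^{p^y-t}D=0$ for all $D\in\D$. Then there is an $[x,y;a,m+t]$ invariant under $P^a\otimes P^t$. If $\D$ is invariant under $Y\otimes P^m$, where $Y\leq P^a$, then the new code is also invariant under $Y\otimes P^{m+t}$.
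\end{lem}

\begin{proof}
Let $\iota(D)$ be the solution of $\Delta_2^tF=D$ which vanishes on $\Z\times[0,t-1]$. It is $(p^x,p^y)$-periodic, since $\Delta_2^{p^y}\iota(D)=0$. Take $\C=\iota(\D)+P^a\otimes P^t$, which has $|\D|p^{at}$ members. A window of $\iota(D)+\omega$ determines a window of $D$, hence $D$ and the position, hence $\omega$. So $\C$ is a code. The last claim holds because $\iota$ is linear and $\iota(Y\otimes P^m)+Y\otimes P^t=Y\otimes P^{m+t}$.
\end{proof}

Suppose that $\D$ is produced by Theorem \ref{red}, with $p^{r_2}>2$. Over $\F_p$ we have
$$\Delta_2^{R_2-L_2}D(i)=\sum_{\kappa=0}^{p^{r_2}-1}D(i+\kappa L_2\u_2)=0.$$
So Lemma \ref{int} applies to $\D$ for every $t\leq L_2$. Of course, the two directions can be interchanged.

\begin{lem}\label{plane}
Let $a,b\geq2$, $x>a$, $y\geq b$ and $x+y<ab$. Set $t=\lceil(x-\lambda(a))/a\rce{}$ and $m=b-t$. If $m\geq2$, $(p,m)\neq(2,2)$ and $t\leq p^{m-1}$, then there exists an $[x,y;a,b]$.
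\end{lem}

\begin{proof}
Write $\lambda=\lambda(a)$ and $\ell=\max(\lambda,2)$, so that $\ell\leq a$ and $2\ell\leq a+2$. Apply Lemma \ref{product} to the code of Lemma \ref{linear} with window $a$ and the code of Lemma \ref{lempel} with window $m$. We get a coset code $F+W$ which is a $[\lambda,m-1;a,m]$. By item (1) of that lemma, $W=V_2(W)$, and $W\geq Y\otimes P^m$ for some $Y\leq P^a$ of dimension $a-\ell$. Hence $Y\otimes P^m$ has a complement in $W$ spanned by $2$-elementary elements, of dimension
$$s=(\ell-1)m-\lambda+1\geq m-1.$$
Let $r=\min(s,y-m+1)$. Then $r\geq\min(m-1,2)$, and so $p^r>2$. Theorem \ref{red}, with $W_0\geq Y\otimes P^m$, gives a $[\lambda,m-1+r;a,m]$ invariant under $Y\otimes P^m$. Since $t\leq p^{m-1}$, Lemma \ref{int} gives a $[\lambda,m-1+r;a,b]$ invariant under $P^a\otimes P^t+Y\otimes P^b$.

We conclude by Corollary \ref{grow}, with $r_1=x-\lambda$ and $r_2=y-m+1-r$. It suffices to check that
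$$r_1\leq ta,\qquad r_1+r_2\leq ta+(a-\ell)m,\qquad r_2\leq(a-\ell)b.$$
The first inequality holds by the choice of $t$, and it is enough when $r_2=0$. Otherwise $r_2=y-\ell m+\lambda$. The second inequality then reads $x+y\leq ab$. As $y\leq ab-1-x$, the third follows from $x+1-\lambda\geq t\ell$. This is true, because $x+1-\lambda\geq a+2-\ell\geq\ell$ if $t=1$, and $x+1-\lambda\geq(t-1)a+2\geq t\ell$ if $t\geq2$.
\end{proof}

\begin{lem}\label{small}
For $p=2$ there exist a $[4,4;3,3]$, a $[5,5;4,3]$ and a $[5,6;4,3]$.
\end{lem}

\begin{proof}
Let $\zeta=(0,0,0,1)$ and $\beta=(0,0,1,1)$ have period $4$, and consider the arrays
$$D(i,j)=\zeta(i+g_j)+\beta(j),\qquad\textrm{where } g_j=0 \textrm{ for even } j.$$
For odd $j\in[0,15]$ set $g_j=\lfloor j/4\rfloor$, which gives one $4\times16$ array. Alternatively, for odd $j\in[0,7]$ set $g_j=\lfloor j/4\rfloor+2\kappa$ with $\kappa\in\{0,1\}$, which gives two $4\times8$ arrays.

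The sequences $\zeta$ and $\zeta+1$ contain each binary triple once. So a $3\times2$ window determines $j$ modulo $4$, as well as $i+g_j$ and $i+g_{j+1}$ modulo $4$. Hence we have a $[2,4;3,2]$ and a $[2,3;3,2]$. In a period, each value of $g_j$ occurs an even number of times and $\beta$ has even sum. Thus Lemma \ref{int} applies with $t=1$, and yields a $[2,4;3,3]$ and a $[2,3;3,3]$, both invariant under $P^3\otimes P^1$.

By Theorem \ref{red} we obtain a $[4,4;3,3]$ and a $[5,3;3,3]$. For the latter $r_1=3$, so Lemma \ref{int} applies in direction $1$ and gives a $[5,3;4,3]$ invariant under $P^1\otimes P^3$. A last application of Theorem \ref{red} produces the other two codes.
\end{proof}

\begin{prop}\label{two}
Let $a,b\geq2$, $x\geq\lambda(a)$, $y\geq\lambda(b)$ and $x+y\leq ab$. Then there exists an $[x,y;a,b]$.
\end{prop}

\begin{proof}
By Theorem \ref{known} and by symmetry, we may assume $x+y<ab$ and $x\leq y$. If $x<a$ or $y<b$, apply Proposition \ref{stack} to a perfect factor with more than one cycle. So let $x\geq a$ and $y\geq b$. From $2x<ab$ we get $b\geq3$. If $x=a$, apply Proposition \ref{stack} to a de Bruijn sequence of span $a$. So let $x>a$, which forces $a\geq3$ when $b=3$.

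Define $t$ and $m$ as in Lemma \ref{plane}. Since $x<ab/2$, we have $t\leq\lceil b/2\rceil$, whence $m\geq\lfloor b/2\rfloor$ and $t\leq m+1$. So Lemma \ref{plane} applies if $m\geq3$, or if $m=2$ and $p$ is odd. Three cases remain.
\begin{itemize}
\item[(i)] $p=2$ and $b=3$. If $a\leq4$, the possible parameters are those of Lemma \ref{small}. So we may assume $a\geq5$. Here $x+1+\lambda(b)\geq a+4$.
\item[(ii)] $p$ is odd, $b=3$ and $t=2$. Then $a+2\leq x<3a/2$. Again $a\geq5$ and $x+1+\lambda(b)\geq a+4$.
\item[(iii)] $p=2$, $b\in\{4,5\}$ and $t=b-2$. Then $(b-3)a+\lambda(a)<x<ab/2$, which forces $a\geq5$. Hence $x+1+\lambda(b)\geq(b-3)a+8$.
\end{itemize}
In these cases we interchange the two directions; note that $y>a\geq b$. The new parameters are $t'=\lceil(y-\lambda(b))/b\rceil$ and $m'=a-t'$. Since $y\leq ab-1-x$, in each case
$$m'\geq\left\lfloor\frac{x+1+\lambda(b)}b\right\rfloor\geq\left\lfloor\frac a4\right\rfloor+2\geq3.$$
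Thus $a\leq4m'-5$ and $t'\leq3m'-5\leq2^{m'-1}$, so Lemma \ref{plane} applies.
\end{proof}

\section{Higher dimensions}\label{sec:high}

\begin{prop}\label{prime}
Let $n_k\geq2$ and $e_k\geq\lambda(n_k)$ for all $k$, with $\sum_ke_k\leq N$. Then there exists a $\DB_p((p^{e_1},\ldots,p^{e_d});n)$.
\end{prop}

\begin{proof}
We use induction on $d$. By Theorem \ref{known} and Proposition \ref{two}, assume $d\geq3$. Call a direction $k$ \emph{short} if $(p,n_k)=(2,2)$, and \emph{long} otherwise. Let $h$ be the number of short directions. By Lemma \ref{block} we may assume $h<d$.

Suppose that $e_k>N/2$ for a short direction $k$. The other exponents have sum less than $N/n_k$. By induction, the other directions carry a code with more than one array, and Proposition \ref{stack} applies. So assume $e_k\leq N/2$ for every short $k$.

Number the short directions first, and then the long ones in nondecreasing order of $e_k$. We make one exception: if this gives $d=3$, $h=0$, $n_1\geq4$ and $n_2=n_3=2$, we interchange the first two directions. In all cases, $e_k\leq N/2$ for $k<d$.

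For the short directions, choose $\mu_k\in[2,e_k]$ with $\sum_{k\leq h}\mu_k=\min(2^h,\sum_{k\leq h}e_k)$, and take the code of Lemma \ref{block}. For each long $k<d$, take the code of Lemma \ref{linear}, with $\mu_k=\lambda(n_k)$. For $k=d$, take the code of Lemma \ref{lempel} if $e_d\geq n_d-1$, with $\mu_d=n_d-1$; otherwise take that of Lemma \ref{linear}, with $\mu_d=\lambda(n_d)$. Thus $\mu_k\leq e_k$ for all $k$, and $\mu_k\leq n_k-1$ for all long $k$. Combining these codes in order by Lemma \ref{product}, we obtain a coset code $F+W$ with periods $p^{\mu_k}$.

We want to apply Corollary \ref{grow} with $r_k=e_k-\mu_k$. Only the directions with $r_k>0$ matter. If one of them is short, then $\sum_{j\leq h}\mu_j=2^h$, so the code taken from Lemma \ref{block} is a single array and its space is zero. Hence Lemma \ref{product}(3,4) gives $V_k(W)+V_j(W)=W$ for any two distinct directions that matter. Also, $\sum_kr_k\leq N-\sum_k\mu_k=\dim W$. It remains to prove that $r_k\leq\dim V_k(W)$ whenever $r_k>0$, that is,
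\begin{equation}\label{star}
\Sigma_k:=e_k+\delta_k(W)+\sum_{j\neq k}\mu_j\leq N.
\end{equation}
We bound $\delta_k(W)$ by Lemma \ref{product}(1,2), and we use the inequality $1+\sum_j(n_j-1)\leq\prod_jn_j$.

\smallskip\noindent\emph{Case 1: $k=d$.} If $e_d\geq n_d-1$, then $\delta_d(W)=0$ and $\Sigma_d\leq\sum_je_j\leq N$. Otherwise $\Sigma_d\leq2(n_d-1)+N/n_d\leq N$.

\smallskip\noindent\emph{Case 2: $k$ is long and $1<k<d$.} Set $Q=\prod_{j<k}n_j$ and $S=\prod_{j>k}n_j$. Then $\sum_{j<k}\mu_j\leq Q$, $\sum_{j>k}\mu_j\leq S-1$ and $\delta_k(W)\leq n_k-2+(n_k-1)\sum_{j>k}\mu_j$. Therefore
$$\Sigma_k\leq N/2+Q+n_kS-2=N-\tfrac12(Q-2)(n_kS-2)\leq N.$$

\smallskip\noindent\emph{Case 3: $k=1$ is long.} Here $h=0$ and $\delta_1(W)\leq n_1-\mu_1+(n_1-1)\sum_{j>1}\mu_j$, so
$$\Sigma_1\leq e_1-1+n_1\Bigl(1+\sum_{j>1}\mu_j\Bigr).$$
If we made the exceptional interchange, then $p$ is odd, $n_1=n_3=2$ and $n_2\geq4$. Thus $\mu_2\leq n_2-2$ and $\mu_3=1$, whence $\Sigma_1<N/2+2n_2=N$.

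Otherwise $e_1\leq N/3$. If $(n_2,\ldots,n_d)=(2,2)$, then $n_1\leq3$. So $e_1\leq n_1+1$ and $\Sigma_1\leq4n_1=N$. In the other cases, put $S=n_3\cdots n_d$. Since $(2n_2-3)(2S-3)\geq3$, we have $1+\sum_{j>1}\mu_j\leq n_2+S-1\leq\frac23n_2S$, and \eqref{star} follows.

\smallskip\noindent\emph{Case 4: $k$ is short.} Set $S=\prod_{j>h}n_j$ and $M=\sum_{j>h}\mu_j$, so that $N=2^hS$. As $r_k>0$, we have $\delta_k(W)\leq M$, whence
$$\Sigma_k\leq N/2+2^h-2+2M.$$
If $h\geq2$, then $M\leq S-1$ gives $\Sigma_k\leq N-(2^{h-1}-2)(S-2)\leq N$. If $h=1$, then $S=n_2S'$ with $S'\geq2$. So $2M\leq2(n_2+S'-2)\leq S=N/2$, and \eqref{star} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If all the $n_k$ equal $1$, distribute the $c$ symbols among arrays of the required size. Next, suppose that $d\geq2$ and, say, $n_d=1$. By induction on $d$, there is a code for the first $d-1$ directions, and by \eqref{nec} its number of arrays is a multiple of $R_d$. Stacking these arrays in groups of $R_d$ gives a $\DB_c(R;n)$.

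So assume that all $n_k\geq2$. Then $p$ divides $c$. Let $p^{f_k}$ be the largest power of $p$ dividing $R_k$; by hypothesis $f_k\geq\lambda(n_k)$. Since $\sum_k\lambda(n_k)\leq\sum_kn_k\leq N$, we can choose $e_k\in[\lambda(n_k),f_k]$ with $\sum_ke_k=\min(N,\sum_kf_k)$. Proposition \ref{prime} gives a $p$-ary code with periods $p^{e_k}$. By \eqref{nec}, the product $\prod_k(R_k/p^{e_k})$ divides $(c/p)^N$. Hence we reach a $\DB_c(R;n)$ by applying Corollary \ref{ext} once for each prime factor of $c/p$, counted with multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $c$ is a power of $p$ and \eqref{nec} holds, then every $R_k$ is a power of $p$. So Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cube}]
Suppose $r^d=c^N$, and let $p$ be a prime dividing $c$. The largest power of $p$ dividing $r$ is at least $2^{N/d}$. Since $N\geq2^{d-1}n_k\geq dn_k$, this power exceeds every $n_k$, and Theorem \ref{general} applies. The converse is the counting condition.
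\end{proof}

\end{document}
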